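\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ta}{\tilde a}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\hfill$\diamondsuit$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{\bf Remark\/}

\begin{document}

\title{On Riesz transforms for complete manifolds with defects in the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the boundedness on $L^p$, $p>2$, of the Riesz transform of a complete Riemannian manifold survives a change of metric. We prove that two metrics whose ratio tends to one at infinity have bounded Riesz transforms for exactly the same exponents. We also treat perturbations that do not decay but have zero density in a spectral sense. For these, a bound on $L^{p_0}$ for the first metric and a local bound on $L^p$ for the second give the global bound on $L^p$, $2<p<p_0$. No rate of decay is required, and nothing is assumed about curvature, volume growth or the heat kernel. The second result contains the perturbation theorems of Coulhon--Dungey and of Jiang--Lin. The proofs adapt the method introduced by Blanc, Le Bris and Lions for periodic media with local defects.
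\end{abstract}
\bigskip

\noindent{\bf Keywords:} Riesz transform; complete manifolds; metric perturbation; $L^p$ estimates; defects.

\medskip

\noindent{\bf AMS subject classification:} 58J35, 42B20, 58J05, 35B45

\tableofcontents

\section{Introduction}

\paragraph{Motivation.} Let $M$ be a connected, non-compact manifold without boundary, $g$ a complete Riemannian metric on $M$, and $\Delta\geq 0$ its Laplacian. The Riesz transform $d\Delta^{-1/2}$ is bounded on $L^p$ when
\begin{equation}
\tag{$R_p$}
\|du\|_p\leq C\,\|\Delta^{1/2}u\|_p\quad\text{for all }u\in C_c^\infty(M).
\end{equation}
Chen, Jiang, Li and Li \cite{CJLL} have recently shown that this is always true for $1<p\leq 2$. For $p>2$ it depends on the geometry. It holds when the Ricci curvature is nonnegative \cite{Bakry}, and under suitable gradient bounds on the heat semigroup \cite{ACDH,CDLY}. It fails for $p\geq n\geq 3$ on the connected sum of two copies of $\RR^n$ \cite{CD99,CCH}. Carron, Coulhon and Hassell \cite[Open Problem 8.2]{CCH} asked under which conditions $(R_p)$ is stable under modifications of the manifold. Gluing is studied in \cite{Carron,Devyver,Jiang,He}. Our subject is the change of metric, considered in \cite{CDg,JL}:
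\begin{center}
\emph{if $(R_p)$ holds for $g_0$, and $g$ is close to $g_0$ at infinity, does $(R_p)$ hold for $g$?}
\end{center}
It is not enough that $g$ and $g_0$ be comparable, even on $\RR^n$ \cite[Proposition 1.1]{JL}. Two general positive answers are known. Coulhon and Dungey \cite[Theorem 4.1]{CDg} assume that $|g-g_0|\in L^s$ for some $s<+\infty$, and that the heat kernel decays like a power of time, uniformly in space. Jiang and Lin \cite[Theorem 1.2]{JL} assume volume doubling, a Gaussian upper bound, and that the averages of $|g-g_0|$ on balls of radius $r$ are $O(r^{-\eps})$. They point out that a Dini condition could replace this rate. Both theorems assume that the local Riesz transform of $g$ is bounded, and both give only the exponents strictly below the original one. (Jiang and Lin recover the endpoint under two-sided Gaussian bounds.) To our knowledge, on a general complete manifold the question was open even when $g=g_0$ outside a compact set.

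We answer it on every complete manifold. If $|g-g_0|\to0$ at infinity, however slowly, then $g$ and $g_0$ satisfy $(R_p)$ for exactly the same exponents (Theorem~\ref{th:vanishing}). If $g-g_0$ only has zero density, in the sense of \eqref{eq:eta} below, then $(R_{p_0})$ for $g_0$ and the local Riesz inequality on $L^p$ for $g$ imply $(R_p)$ for $g$, for $2<p<p_0$ (Theorem~\ref{th:density}). This removes from the theorems of \cite{CDg,JL} both the rates and the geometric assumptions.

The method comes from homogenization. Blanc, Le Bris and Lions \cite{BLL} proved an $L^p$ gradient estimate for a periodic elliptic operator with a local defect, without any expansion in powers of the defect. They consider a sequence that violates the estimate. It cannot escape to infinity, where the operator is the unperturbed one. It cannot stay at finite distance either, because its limit would be a nontrivial solution of the homogeneous equation with finite energy. The analogy between their problem and ours was noted in \cite{JL}. We show that their argument requires nothing of the background beyond the estimate itself. On any manifold, it leads to the {\it a priori} bound
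\begin{equation}
\label{eq:estimate}
\|du\|_p\leq C\,\|F\|_p
\end{equation}
for the solutions of
\begin{equation}
\label{eq:equation}
d^*(a\,du)=d^*F\quad\text{in }M,
\end{equation}
where $a$ represents $g$ in terms of $g_0$. As observed by Auscher and Coulhon \cite{AC}, such a bound yields $(R_p)$ once the reverse Riesz inequality is known for the conjugate exponent. We transfer that inequality from $g_0$ to $g$ with the obstacle decomposition of \cite{OSS,CJLL}.

\paragraph{Mathematical setting.} It is convenient to let the measure vary independently of the metric. We call \emph{structure} a pair $(g,\mu)$ made of a smooth complete metric and a measure with smooth positive density. Its Laplacian is the self-adjoint operator on $L^2(\mu)$ associated with the form $\int|du|_g^2\,d\mu$ on $H^1=W^{1,2}$. All functions are real-valued.

We fix a background structure $(g_0,\mu_0)$, with Laplacian $A=d^*d$, and a perturbed structure $(g,\mu)$, with Laplacian $\Delta$. We always assume that, for some $\kappa\geq1$,
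\begin{equation}
\label{eq:comparable}
\kappa^{-1}g_0\leq g\leq \kappa\, g_0,\qquad \kappa^{-1}\mu_0\leq\mu\leq\kappa\,\mu_0 .
\end{equation}
The two structures then have the same spaces $L^s$ and $W^{1,s}$. Unless otherwise stated, norms, integrals, the pairing $\langle\cdot,\cdot\rangle$ and $d^*$ refer to the background. The symmetric endomorphism $a$ of $T^*M$ and the \emph{defect} $\ta$ are defined by
\begin{equation}
\label{eq:a}
g_0(a\xi,\xi)\,d\mu_0=|\xi|_g^2\,d\mu,\qquad a=1+\ta .
\end{equation}
Thus $\kappa^{-2}\leq a\leq\kappa^2$ and $|\ta|\leq\kappa^2$. When $\mu_0$ and $\mu$ are the Riemannian measures, $|\ta|\leq C|g-g_0|$. We measure the defect either by its size at infinity,
\begin{equation}
\label{eq:sigma}
\sigma(\ta)=\limsup_{x\to\infty}|\ta(x)|,
\end{equation}
or by its \emph{density},
\begin{equation}
\label{eq:eta}
\eta(\ta)=\lim_{t\to+\infty}\ \sup_{\psi\in H^1\setminus\{0\}}\ \frac{\int|\ta|\,\psi^2}{\|\psi\|_2^2+t\,\|d\psi\|_2^2}.
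\end{equation}
The supremum is nonincreasing in $t$, so the limit exists. On $\RR^n$, the density is comparable to the limit of the largest average of $|\ta|$ on a ball of radius $r$, as $r\to+\infty$.

Throughout, $2<p<+\infty$ and $q=p/(p-1)$. We use the following facts, where $L$ is the Laplacian of any structure and $1<s<+\infty$. We write $(RR_s)$ for the reverse inequality $\|L^{1/2}u\|_s\leq C\|du\|_s$, $u\in C_c^\infty$.
\begin{description}
\item[{[a]}] $C_c^\infty$ is dense in $W^{1,s}$. It is a core for $L$, hence for $L^{1/2}$, in $L^s$ (see \cite{Strichartz}; a weight does not affect the proof). So if $(R_s)$ holds, the domain of $L^{1/2}$ in $L^s$ is contained in $W^{1,s}$ and $(R_s)$ extends to it. If $(RR_s)$ holds, the opposite inclusion is true and $(RR_s)$ extends to $W^{1,s}$.
\item[{[b]}] $L$ and $L^{1/2}$ generate symmetric sub-Markovian semigroups. For $t>0$, the operators $(1+tL)^{-1}$, $(1+tL)^{-1/2}$ and $(1+tL^{1/2})^{-1}$ are therefore contractions on all Lebesgue spaces, $L^1$ included. The binomial series of $(1-(1+tL)^{-1})^{1/2}$ shows that $(tL)^{1/2}(1+tL)^{-1/2}$ has norm at most $2$ on these spaces. It follows that $(R_s)$ is equivalent to a bound on $d(L+\eps^2)^{-1/2}$ in $L^s$, uniform in $\eps>0$. In particular it can be interpolated.
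\item[{[c]}] $(R_s)$ implies $(RR_{s'})$ for the conjugate exponent $s'$ \cite{CD03}. Indeed, for $u,f\in C_c^\infty$ and $v=(L^{1/2}+\eps)^{-1}f$, we have $\langle L^{1/2}u,f\rangle=\langle du,dv\rangle+\eps\langle u,L^{1/2}v\rangle$ and $\|L^{1/2}v\|_s\leq2\|f\|_s$, and we let $\eps\to0$.
\item[{[d]}] $(R_s)$ holds for $s\leq2$, with a constant depending only on $s$ \cite{CJLL}. By [c], $(RR_s)$ holds for $s\geq2$.
\item[{[e]}] If the background satisfies $(R_p)$, then every structure comparable to it satisfies $(RR_q)$, with a constant depending only on $p$, the comparability constant and the constant in $(R_p)$.
\end{description}
Fact [e] follows from [c] and Proposition~\ref{prop:roots}. That proposition also covers [d] for weighted measures.

\paragraph{Plan.} Section~\ref{sec:vanishing} establishes \eqref{eq:estimate} when $\sigma(\ta)$ is small, and Section~\ref{sec:density} when $\eta(\ta)$ is small. The consequences for the Riesz transform are drawn in Section~\ref{sec:riesz}, where we also compare them with \cite{CDg,JL}. Appendix~\ref{sec:appendix}, which relies only on [a] and [b], contains the obstacle decomposition and the proof of Proposition~\ref{prop:roots}.

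\section{Estimate for defects that are small at infinity}
\label{sec:vanishing}

Assume that the background satisfies $(R_p)$. We first record what this says about the unperturbed equation. Let $\cG_s$ be the closure of $dC_c^\infty$ in $L^s$, and let $\Pi$ be the orthogonal projection onto $\cG_2$. Set $T_\eps=d(A+\eps^2)^{-1/2}$. By [a], [b] and [d], for $s\in\{p,q\}$ the operators $T_\eps$ map $L^s$ into $\cG_s$ with uniformly bounded norms. The same is then true of $T_\eps T_\eps^*$, which converges strongly to $\Pi$ in $L^2$. Closed subspaces being weakly closed, $\Pi$ extends to a bounded projection of $L^s$ onto $\cG_s$. The two extensions are adjoint to each other. Hence, for $F\in L^p$,
\begin{equation}
\label{eq:kernel}
\Pi F=0\iff d^*F=0\ \text{ in the sense of distributions.}
\end{equation}
We denote by $\|\Pi\|_p\geq1$ the norm of $\Pi$ on $L^p$.

\begin{proposition}
\label{prop:vanishing}
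Assume \eqref{eq:comparable}, that the background satisfies $(R_p)$, and that $\sigma(\ta)\,\|\Pi\|_p<1$. Then, for every $1$-form $F\in L^p$, there is a unique $G\in\cG_p$ such that $d^*(aG)=d^*F$. It satisfies $\|G\|_p\leq C\|F\|_p$, with $C$ independent of $F$. In particular, \eqref{eq:estimate} holds for all solutions $u\in W^{1,p}$ of \eqref{eq:equation}.
\end{proposition}

The proof follows that of \cite[Proposition 2.1]{BLL}, with $\Pi$ in the role of the periodic solution operator. The step that changes is the proof that a solution of the homogeneous equation has finite energy. In \cite{BLL} this uses the integrability of the defect. Here we absorb the tail of the defect in a Neumann series that converges in $L^p$ and in $L^2$ at once.

\medskip

\noindent{\bf Proof of Proposition~\ref{prop:vanishing}.} For $\tau\in[0,1]$, set $a_\tau=1+\tau\ta\geq\kappa^{-2}$. By \eqref{eq:kernel}, $G\in\cG_p$ solves $d^*(a_\tau G)=d^*F$ if and only if
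\begin{equation}
\label{eq:fixed}
G+\tau\,\Pi(\ta G)=\Pi F .
\end{equation}
It suffices to prove that $\|G\|_p\leq C\|F\|_p$ for all such $G$ and $F$, with $C$ independent of $\tau$. Indeed, the operators $1+\tau\Pi\ta$ on $\cG_p$ are then uniformly bounded from below. They are invertible by continuation from $\tau=0$.

Suppose that this bound fails. There are then $\tau_n\to\tau$, $G_n\in\cG_p$ and $F_n$ such that
\[
d^*(a_{\tau_n}G_n)=d^*F_n,\qquad \|G_n\|_p=1,\qquad \|F_n\|_p\to0 .
\]
After adding $(\tau-\tau_n)\ta G_n$ to $F_n$, we may assume that $\tau_n=\tau$. Choose a compact set $K$ and a number $k<1/\|\Pi\|_p$ such that $|\ta|\leq k$ outside $K$.

We first show that $G_n$ does not escape to infinity. By \eqref{eq:fixed},
\[
1\leq\|\Pi\|_p\left(\|F_n\|_p+k+\kappa^2\|G_n\|_{L^p(K)}\right),
\]
so that
\begin{equation}
\label{eq:concentration}
\liminf_{n\to+\infty}\|G_n\|_{L^p(K)}>0 .
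\end{equation}

Next, along a subsequence, $G_n$ converges weakly to some $G\in\cG_p$, and $d^*(a_\tau G)=0$. Let $U'\Subset U\Subset M$ be coordinate balls. On $U$ we have $G_n-G=du_n$, where $u_n\in W^{1,p}(U)$ has mean zero. By the Poincar\'e inequality and Rellich's theorem, $u_n\to0$ in $L^p(U)$. Since $d^*(a_\tau du_n)=d^*F_n$ in $U$, the interior estimate for smooth coefficients \cite[Chapter 7]{GM} gives
\[
\|du_n\|_{L^p(U')}\leq C\left(\|F_n\|_{L^p(U)}+\|u_n\|_{L^p(U)}\right)\longrightarrow0 .
\]
Covering $K$ by finitely many balls $U'$, we obtain $G_n\to G$ in $L^p(K)$. By \eqref{eq:concentration}, $G\neq0$.

Finally, write $\tau\ta=b+c$ with $c=\tau\ta\,\mathbf 1_K$. Equation \eqref{eq:fixed} for $G$ reads $(1+\Pi b)G=-\Pi(cG)$. The operator $\Pi b$ has norm less than $1$ both on $L^p$ and on $L^2$. Moreover $cG\in L^p\cap L^2$, because $K$ is compact and $p>2$. The series
\[
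G=-\sum_{j\geq0}(-\Pi b)^j\,\Pi(cG)
\]
therefore converges in both spaces, and $G\in\cG_2$. We may now test $d^*(a_\tau G)=0$ with $G$ itself. This gives $\langle a_\tau G,G\rangle=0$, so $G=0$, a contradiction. \fin

\begin{remark}
The proof uses no exponent larger than $p$. This is why no exponent is lost in Theorem~\ref{th:vanishing}, although we do not know that $(R_p)$ improves to $(R_{p+\eps})$ on the background.
\end{remark}

\section{Estimate for defects of small density}
\label{sec:density}

A defect of zero density may be of size one on an unbounded set, such as a slab in $\RR^n$. Local regularity is then no longer automatically uniform, so we assume it: for all $u\in W^{1,p}$ and $F\in L^p$ satisfying \eqref{eq:equation},
\begin{equation}
\label{eq:local}
\|du\|_p\leq C_{\rm loc}\left(\|F\|_p+\|u\|_p\right).
\end{equation}
This condition is obviously necessary for \eqref{eq:estimate}.

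\begin{proposition}
\label{prop:density}
Assume \eqref{eq:comparable}, that the background satisfies $(R_{p_0})$, and that $2<p<p_0<+\infty$. There is $\eta_0>0$, depending only on $p$, $p_0$, $\kappa$ and the constant in $(R_{p_0})$, with the following property. If $\eta(\ta)<\eta_0$ and \eqref{eq:local} holds, then \eqref{eq:estimate} holds for all $u\in W^{1,p}$ and $F\in L^p$ satisfying \eqref{eq:equation}.
\end{proposition}

The dichotomy of Section~\ref{sec:vanishing} now takes place in frequency. The low frequencies of $u$ hardly see the defect, and they obey the estimate of the background. The high frequencies are controlled by \eqref{eq:local}. It is essential that $C_{\rm loc}$ should play no part in the first step. This lets us work at one large scale, whereas \cite{CDg,JL} sum differences of resolvents over all scales and so need a rate.

\subsection{From functions to gradients}

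The density controls the defect against slowly varying functions. We need the same control against their gradients, although $d$ does not commute with the heat semigroup.

\begin{lemma}
\label{lem:gradient}
Assume that the background satisfies $(R_{p_0})$ and that $2<p<p_0$. Let $\eta,t>0$ be such that
\begin{equation}
\label{eq:form}
\int|\ta|\,\psi^2\leq\eta\left(\|\psi\|_2^2+t\,\|d\psi\|_2^2\right)\quad\text{for all }\psi\in H^1 .
\end{equation}
Then, for every $w$ in the domain of $A$ in $L^p$,
\begin{equation}
\label{eq:gradient}
\|\ta\,dw\|_p\leq C\,\eta^{\gamma}\left(\|dw\|_p+\sqrt t\,\|Aw\|_p\right),\qquad \gamma=\frac{p_0-p}{2p(p_0-1)},
\end{equation}
where $C$ depends only on $p$, $p_0$, $\kappa$ and the constant in $(R_{p_0})$.
\end{lemma}

\noindent{\bf Proof:} Fix $\eps>0$ and set
\[
\Lambda=A^{1/2}+\eps,\qquad T=d\,\Lambda^{-1}(1+\sqrt t\,A^{1/2})^{-1},\qquad d\nu=|\ta|\,d\mu_0 .
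\]
By [b], $A^{1/2}\Lambda^{-1}=1-\eps\Lambda^{-1}$ has norm at most $2$ on every Lebesgue space. So $(R_{p_0})$ shows that $T$ is bounded from $L^{p_0}$ to $L^{p_0}(\nu)$, uniformly in $\eps$ and $t$. We claim that, for $f\in L^1\cap L^2$ and $\rho>0$,
\begin{equation}
\label{eq:weak}
\nu\{|Tf|>\rho\}\leq(16\kappa^2+10)\,\sqrt\eta\ \frac{\|f\|_1}{\rho}.
\end{equation}

Let $h=(1+\sqrt t\,A^{1/2})^{-1}f$ and $v=\Lambda^{-1}h$, so that $Tf=dv$. The function $v$ lies in the domain of $A$ in $L^2$. By [b],
\[
\|h\|_1\leq\|f\|_1,\qquad \|Av\|_1\leq2\,\|A^{1/2}h\|_1\leq4\,t^{-1/2}\|f\|_1 .
\]
We apply Lemma~\ref{lem:obstacle} to $h$ at the level $\lambda=\sqrt\eta\,\rho$. This gives $v=v_0+\theta$, with $v_0=\Lambda^{-1}m$ and
\[
\|dv_0\|_2^2\leq\|m\|_2^2\leq\lambda\|f\|_1,\qquad \mu_0\{\theta\neq0\}\leq\|f\|_1/\lambda .
\]
Let $\ell=\lambda\sqrt t$ and $\psi=\max(-\ell,\min(\theta,\ell))\in H^1$. Then
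\[
\|d\psi\|_2^2=\langle d\psi,d\theta\rangle=\langle\psi,Av\rangle-\langle d\psi,dv_0\rangle
\leq 4\lambda\|f\|_1+\tfrac12\|d\psi\|_2^2+\tfrac12\lambda\|f\|_1 ,
\]
so that $\|d\psi\|_2^2\leq9\lambda\|f\|_1$. Almost everywhere on $\{|\theta|\leq\ell\}$ we have $dv=dv_0+d\psi$. Hence
\[
\nu\{|\theta|\leq\ell,\ |dv|>\rho\}\leq\kappa^2\rho^{-2}\|dv_0+d\psi\|_2^2\leq16\kappa^2\lambda\rho^{-2}\|f\|_1 .
\]
On the remaining set $|\psi|=\ell$, and \eqref{eq:form} gives
\[
\nu\{|\theta|>\ell\}\leq\ell^{-2}\int|\ta|\,\psi^2\leq\eta\left(\mu_0\{\theta\neq0\}+\lambda^{-2}\|d\psi\|_2^2\right)\leq10\,\eta\,\|f\|_1/\lambda .
\]
Adding these two bounds proves \eqref{eq:weak}.

Since $1/p=2\gamma+(1-2\gamma)/p_0$, the Marcinkiewicz theorem now gives $\|Tf\|_{L^p(\nu)}\leq C\eta^\gamma\|f\|_p$. This extends to all $f\in L^p$, because $T$ is bounded on $L^p$ by $(R_p)$. We take $f=(1+\sqrt t\,A^{1/2})\Lambda w$, use $|\ta|^p\leq\kappa^{2(p-1)}|\ta|$, and let $\eps\to0$. We obtain
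\[
\|\ta\,dw\|_p\leq C\eta^\gamma\left(\|A^{1/2}w\|_p+\sqrt t\,\|Aw\|_p\right).
\]
By [d], $\|A^{1/2}w\|_p\leq C\|dw\|_p$, which proves \eqref{eq:gradient}. \fin

\subsection{Proof of Proposition~\ref{prop:density}}

Until the last step, the constants depend only on $p$, $p_0$, $\kappa$ and the constant in $(R_{p_0})$. The background satisfies $(R_p)$ by interpolation. If $\eta(\ta)<\eta_0$, we may fix $t>0$ such that \eqref{eq:form} holds with $\eta=\eta_0$. Let $u\in W^{1,p}$ and $F\in L^p$ satisfy \eqref{eq:equation}. We split
\[
u=w+z,\qquad w=(1+tA)^{-1}u,\qquad z=t\,Aw .
\]
By [a], $w\in W^{1,p}$, and hence $z\in W^{1,p}$. We have
\begin{equation}
\label{eq:z}
d^*(a\,dz)=d^*(F-a\,dw).
\end{equation}
We add to this the identity $t^{-1}z=d^*dw$. With $H=F-\ta\,dw$, the result is
\begin{equation}
\label{eq:massive}
t^{-1}\langle z,\varphi\rangle+\langle a\,dz,d\varphi\rangle=\langle H,d\varphi\rangle
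\end{equation}
for all $\varphi\in C_c^\infty$, and by density for all $\varphi\in W^{1,q}$.

The operator $B=d^*a\,d$ on $L^2(\mu_0)$ is the Laplacian of a structure comparable to the background, with measure $\mu_0$ and dual metric $g_0(a\cdot,\cdot)$. It satisfies $(R_q)$ by [d] and $(RR_q)$ by [e]. Given $v\in C_c^\infty$, let $\varphi=(1+tB)^{-1}v$. Then $\varphi\in W^{1,q}$ and, by [b],
\[
\|d\varphi\|_q\leq C\|B^{1/2}\varphi\|_q\leq C\min\left(\|B^{1/2}v\|_q,\ t^{-1/2}\|v\|_q\right)\leq C\min\left(\|dv\|_q,\ t^{-1/2}\|v\|_q\right).
\]
Approximating $z$ in $W^{1,p}$ by test functions, we see that $\langle a\,dz,d\varphi\rangle=\langle z,B\varphi\rangle$. The left-hand side of \eqref{eq:massive} is therefore $t^{-1}\langle z,v\rangle=\langle Aw,v\rangle$, and
\[
|\langle dw,dv\rangle|=|\langle Aw,v\rangle|\leq C\,\|H\|_p\,\min\left(\|dv\|_q,\ t^{-1/2}\|v\|_q\right).
\]
The second term of the minimum bounds $\sqrt t\,\|Aw\|_p$. The first bounds $\|dw\|_p$, because $\langle dw,\omega\rangle=\langle dw,\Pi\omega\rangle$ and $\Pi\omega\in\cG_q$ for every $\omega\in L^q$. Together with Lemma~\ref{lem:gradient}, this gives
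\[
\|dw\|_p+\sqrt t\,\|Aw\|_p\leq C\|H\|_p\leq C\|F\|_p+C_1\eta_0^\gamma\left(\|dw\|_p+\sqrt t\,\|Aw\|_p\right).
\]
We choose $\eta_0$ so that $C_1\eta_0^\gamma=1/2$. All the terms are finite, and we conclude that
\[
\|dw\|_p\leq C\|F\|_p,\qquad \|z\|_p\leq C\sqrt t\,\|F\|_p .
\]
Finally, we apply \eqref{eq:local} to equation \eqref{eq:z}:
\[
\|dz\|_p\leq C_{\rm loc}\left(\|F-a\,dw\|_p+\|z\|_p\right)\leq C\,C_{\rm loc}(1+\sqrt t)\,\|F\|_p .
\]
Since $du=dw+dz$, this proves \eqref{eq:estimate}. \fin

\begin{remark}
In contrast with Proposition~\ref{prop:vanishing}, this argument is specific to scalar equations. The Markov property enters through [b], [d], [e] and Lemma~\ref{lem:obstacle}.
\end{remark}

\section{Application to the Riesz transform}
\label{sec:riesz}

We pass from \eqref{eq:estimate} to $(R_p)$ by the duality argument of \cite{AC}.

\begin{lemma}
\label{lem:duality}
Assume \eqref{eq:comparable} and that the background satisfies $(R_p)$. If \eqref{eq:estimate} holds for all $u\in C_c^\infty$ and $F\in L^p$ satisfying \eqref{eq:equation}, then $(g,\mu)$ satisfies $(R_p)$.
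\end{lemma}

\noindent{\bf Proof:} For $u,v\in C_c^\infty$, \eqref{eq:a} and [e] give
\[
\langle a\,du,dv\rangle=\int\Delta^{1/2}u\ \Delta^{1/2}v\,d\mu\leq C\,\|\Delta^{1/2}u\|_p\,\|dv\|_q .
\]
By the Hahn--Banach theorem, $u$ satisfies \eqref{eq:equation} for some $F$ with $\|F\|_p\leq C\|\Delta^{1/2}u\|_p$. It remains to apply \eqref{eq:estimate}. \fin

\subsection{Defects that are small at infinity}

\begin{theorem}
\label{th:vanishing}
(i) Assume \eqref{eq:comparable}. If $(g_0,\mu_0)$ satisfies $(R_p)$ and $\sigma(\ta)\,\|\Pi\|_p<1$, then $(g,\mu)$ satisfies $(R_p)$.

\noindent (ii) Let $g_0$ and $g$ be complete Riemannian metrics on $M$ such that $|g-g_0|_{g_0}\to0$ at infinity. For every $1<s<+\infty$, the Riesz transform of $g$ is bounded on $L^s$ if and only if that of $g_0$ is.
\end{theorem}

\noindent{\bf Proof:} Statement (i) combines Proposition~\ref{prop:vanishing} and Lemma~\ref{lem:duality}. In (ii), the case $s\leq2$ is [d]. For $s>2$, we equip both metrics with their Riemannian measures. Then \eqref{eq:comparable} holds by compactness, and $\sigma(\ta)=0$, so (i) applies. The assumption is symmetric in $g$ and $g_0$, which gives the converse. \fin

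For example, by \cite{Bakry}, a metric that is asymptotic in the $C^0$ sense to a complete metric of nonnegative Ricci curvature satisfies $(R_p)$ for all $p$. Nothing is required of its own curvature. Statement (i) also has a consequence for perturbations that are merely bounded.

\begin{corollary}
\label{cor:meyers}
Assume \eqref{eq:comparable}. Then $(g,\mu)$ satisfies $(R_p)$ for some $p>2$ if and only if $(g_0,\mu_0)$ does.
\end{corollary}

\noindent{\bf Proof:} We argue as Meyers did \cite{Meyers}. Suppose that the background satisfies $(R_{p_0})$ with $p_0>2$. Replacing $\mu$ by $\kappa^{-2}\mu$ does not change $\Delta$, and gives $\kappa^{-4}\leq a\leq1$. Then $\sigma(\ta)\leq1-\kappa^{-4}$. By the Riesz--Thorin theorem, $\|\Pi\|_p\to1$ as $p\downarrow2$. So Theorem~\ref{th:vanishing}(i) applies for $p$ close to $2$. The converse follows by symmetry. \fin

Under volume doubling and the scale-invariant $L^2$ Poincar\'e inequality, both properties in Corollary~\ref{cor:meyers} are known to hold \cite{AC}.

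\subsection{Defects of small density}

The local Riesz inequality for $(g,\mu)$ is
\begin{equation}
\tag{$R_p^{\rm loc}$}
\|du\|_p\leq C\,\|(1+\Delta)^{1/2}u\|_p\quad\text{for all }u\in C_c^\infty(M).
\end{equation}
For the Riemannian measure, it holds for every $p$ when the Ricci curvature of $g$ is bounded from below \cite{Bakry}.

\begin{theorem}
\label{th:density}
Assume \eqref{eq:comparable}, that $(g_0,\mu_0)$ satisfies $(R_{p_0})$, and that $2<p<p_0$. Assume that $\eta(\ta)=0$ or, more generally, that $\eta(\ta)$ is less than the constant $\eta_0$ of Proposition~\ref{prop:density}. Then $(g,\mu)$ satisfies $(R_p)$ if and only if it satisfies $(R_p^{\rm loc})$.
\end{theorem}

\noindent{\bf Proof:} By [b], $(R_p)$ implies $(R_p^{\rm loc})$. For the converse, in view of Proposition~\ref{prop:density} and Lemma~\ref{lem:duality}, we only have to deduce \eqref{eq:local} from $(R_p^{\rm loc})$.

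By [a], [b] and [d], $(1+\Delta)^{1/2}$ is bounded from $W^{1,p}$ to $L^p$, so $(R_p^{\rm loc})$ extends to $W^{1,p}$. By the same facts, $(1+\Delta)^{-1/2}$ is bounded from $L^q$ to $W^{1,q}$. For $\phi\in L^q$ and $v=(1+\Delta)^{-1/2}\phi$, the identity
\[
\int\phi\ (1+\Delta)^{1/2}u\,d\mu=\int uv\,d\mu+\langle a\,du,dv\rangle
\]
holds for $u\in C_c^\infty$, hence for $u\in W^{1,p}$. If $u$ satisfies \eqref{eq:equation}, the last term equals $\langle F,dv\rangle$. Therefore $\|(1+\Delta)^{1/2}u\|_p\leq C(\|u\|_p+\|F\|_p)$, and \eqref{eq:local} follows. \fin

The condition $\eta(\ta)=0$ is symmetric in the two structures. Indeed, exchanging them replaces $a$ by $a^{-1}$, and changes the quotient in \eqref{eq:eta} by at most a constant factor. We now give sufficient conditions for it.

\begin{corollary}
\label{cor:examples}
Let $g_0$ and $g$ be comparable complete metrics, with their Riemannian measures, and set $\beta=|g-g_0|_{g_0}$. Then $\eta(\ta)=0$, so that Theorem~\ref{th:density} applies to every $2<p<p_0$, in each of the following cases:
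\begin{description}
\item[{(i)}] $\|e^{-\tau A}\beta\|_\infty\to0$ as $\tau\to+\infty$;
\item[{(ii)}] $\|e^{-\tau A}\|_{L^1\to L^\infty}\to0$ as $\tau\to+\infty$, and $\beta\in L^s$ for some $1\leq s<+\infty$;
\item[{(iii)}] $g_0$ is doubling, its heat kernel has a Gaussian upper bound, and
\[
\lim_{r\to+\infty}\ \sup_{x\in M}\ \frac1{\mu_0(B(x,r))}\int_{B(x,r)}\beta=0 .
\]
\end{description}
\end{corollary}

\noindent{\bf Proof:} We have $(e^{-\tau A}\psi)^2\leq e^{-\tau A}(\psi^2)$ and $\|\psi-e^{-\tau A}\psi\|_2^2\leq\tau\|d\psi\|_2^2$. Hence
\[
\int\beta\psi^2\leq2\,\|e^{-\tau A}\beta\|_\infty\|\psi\|_2^2+2\tau\|\beta\|_\infty\|d\psi\|_2^2 .
\]
It follows that $\eta(\ta)\leq C\|e^{-\tau A}\beta\|_\infty$ for every $\tau>0$, which settles (i). The other two cases reduce to (i). In case (ii), $\|e^{-\tau A}\beta\|_\infty\leq\|e^{-\tau A}\|_{L^1\to L^\infty}^{1/s}\|\beta\|_s$. In case (iii), we split the heat kernel over dyadic annuli around $x$. This bounds $e^{-\tau A}\beta(x)$ by a constant times the largest average of $\beta$ on the balls $B(x,r)$, $r\geq\sqrt\tau$. \fin

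For smooth metrics, case (ii) contains \cite[Theorem 4.1]{CDg} and case (iii) contains \cite[Theorem 1.2]{JL}, in both cases with no rate. By symmetry, it does not matter on which metric the heat kernel assumption is made. Case (i) needs neither assumption. It applies, for instance, to the product $\RR\times N$, with $N$ any complete manifold, when the defect is supported in $E\times N$ and $E\subset\RR$ has zero uniform density.

\begin{remark}
If $g_0$ and $g$ are comparable, both have Ricci curvature bounded from below, and $\eta(\ta)=0$, then Theorem~\ref{th:density} applies in both directions. The supremum of the exponents for which $(R_p)$ holds is thus the same for the two metrics. We do not know whether $p=p_0$ can be allowed in Theorem~\ref{th:density}.
\end{remark}

\begin{remark}
On $\RR^n$, perturbations that are small on average can also be treated without a rate by the real-variable method of Caffarelli and Peral \cite{CP}. That method relies on coverings by balls. Here the obstacle decomposition takes their place.
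\end{remark}

\appendix

\section{Appendix: Square roots of comparable Laplacians}
\label{sec:appendix}

\begin{proposition}
\label{prop:roots}
Assume \eqref{eq:comparable} and let $1<s\leq2$. For all $u\in C_c^\infty(M)$,
\[
\|du\|_s\leq C(s)\,\|A^{1/2}u\|_s,\qquad \|\Delta^{1/2}u\|_s\leq C(s,\kappa)\,\|A^{1/2}u\|_s .
\]
\end{proposition}

The first inequality is the theorem of \cite{CJLL}, and the second is the one used in [e]. We prove them together from two lemmas. The first is a signed form of the decomposition of Ouyang, Spector and Stockdale \cite{OSS}, which was extended to manifolds in \cite{CJLL}. We include a proof, along the lines of Brezis and Strauss \cite{BS}. It plays the part that the Calder\'on--Zygmund decomposition of Sobolev functions plays in \cite{AC}.

\begin{lemma}
\label{lem:obstacle}
Let $\eps,\lambda>0$, $\Lambda=A^{1/2}+\eps$ and $f\in L^1\cap L^2$. Then $f=m+\Lambda\theta$, where $\theta\in H^1$ and
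\[
\|m\|_2^2\leq\lambda\|f\|_1,\qquad \mu_0\{\theta\neq0\}\leq\|f\|_1/\lambda .
\]
\end{lemma}

\noindent{\bf Proof:} Let $\chi_n(r)=\max(-\lambda,\min(nr,\lambda))$. The function $r\mapsto nr-\chi_n(r)$ is $n$-Lipschitz and vanishes at $0$. So the map $\theta\mapsto(\Lambda+n)^{-1}(f+n\theta-\chi_n(\theta))$ is a strict contraction of $L^2$. Its fixed point $\theta_n\in H^1$ satisfies $f=m_n+\Lambda\theta_n$, with $m_n=\chi_n(\theta_n)$.

If $P$ is a symmetric sub-Markovian operator with kernel $P(dx,dy)$, and $\chi$ is nondecreasing and Lipschitz with $\chi(0)=0$, then
\begin{multline}
\label{eq:markov}
\langle v-Pv,\chi(v)\rangle=\frac12\iint\bigl(v(x)-v(y)\bigr)\bigl(\chi(v(x))-\chi(v(y))\bigr)P(dx,dy)\\
+\int(1-P1)\,v\,\chi(v)
\end{multline}
for $v\in L^2$, and both terms are nonnegative. We take $P=e^{-\tau\Lambda}$, divide by $\tau$ and let $\tau\to0$. This gives $\langle\Lambda\theta_n,\chi_k(\theta_n)\rangle\geq0$ for every $k$, so that $\langle m_n,\chi_k(\theta_n)\rangle\leq\lambda\|f\|_1$. Letting $k\to+\infty$, we find $\|m_n\|_1\leq\|f\|_1$.

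Thus $m_n$ is bounded in $L^2$, and $\theta_n=\Lambda^{-1}(f-m_n)$ is bounded in $H^1$. Along a subsequence, $m_n\rightharpoonup m$ in $L^2$, and $\theta_n\to\theta$ weakly in $H^1$ and almost everywhere. In the limit, $f=m+\Lambda\theta$, $|m|\leq\lambda$ and $\|m\|_1\leq\|f\|_1$. On $\{\theta\neq0\}$, the sequence $m_n$ is eventually equal to $\lambda\,{\rm sgn}\,\theta$ at almost every point, so $|m|=\lambda$ there. Both bounds follow. \fin

The second lemma says that $\Delta^{1/2}$, although nonlocal, obeys the same $L^1$ bound as $d$ on functions supported in a set of finite measure.

\begin{lemma}
\label{lem:hardy}
Let $(g,\mu)$ be any structure, with Laplacian $\Delta$, and let all norms refer to it. There is an absolute constant $C$ such that, for all $\theta\in H^1$ with $\mu\{\theta\neq0\}<+\infty$,
\[
\|\Delta^{1/2}\theta\|_1\leq C\,\mu\{\theta\neq0\}^{1/2}\,\|d\theta\|_2 .
\]
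\end{lemma}

\noindent{\bf Proof:} Treating $\theta_+$ and $\theta_-$ separately, we may assume that $\theta\geq0$. Let $Z=\{\theta=0\}$. The integral over $M\setminus Z$ is bounded by the Cauchy--Schwarz inequality, since $\|\Delta^{1/2}\theta\|_2=\|d\theta\|_2$. For the rest, we use the formula
\[
\Delta^{1/2}\theta=\frac1{2\sqrt\pi}\int_0^{+\infty}\left(\theta-e^{-\tau\Delta}\theta\right)\frac{d\tau}{\tau^{3/2}},
\]
which converges in $L^2$ as an improper integral. It gives
\begin{equation}
\label{eq:outside}
\int_Z|\Delta^{1/2}\theta|\,d\mu=\frac1{2\sqrt\pi}\int_0^{+\infty}\left(\int_Ze^{-\tau\Delta}\theta\,d\mu\right)\frac{d\tau}{\tau^{3/2}} .
\end{equation}
If $\psi\in H^1$ vanishes on $Z$, then \eqref{eq:markov}, with $P=e^{-\tau\Delta}$ and $\chi(r)=r$, shows that
\[
\int_Ze^{-\tau\Delta}(\psi^2)\,d\mu\leq\int(\psi-e^{-\tau\Delta}\psi)\,\psi\,d\mu\leq\tau\|d\psi\|_2^2 .
\]
Fix $c>0$, and take $\ell=c\sqrt\tau$ and $\psi=(\sqrt\theta-\sqrt\ell)_+$. We have $\theta\leq\theta\,\mathbf 1_{\{\theta\leq4\ell\}}+4\psi^2$, and therefore
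\[
\int_Ze^{-\tau\Delta}\theta\,d\mu\leq\int_{\{\theta\leq4c\sqrt\tau\}}\theta\,d\mu+\tau\int_{\{\theta>c\sqrt\tau\}}\frac{|d\theta|^2}{\theta}\,d\mu .
\]
By Fubini's theorem, the integral in $\tau$ in \eqref{eq:outside} is at most $8c\,\mu\{\theta\neq0\}+2c^{-1}\|d\theta\|_2^2$. We conclude by optimizing in $c$. \fin

\noindent{\bf Proof of Proposition~\ref{prop:roots}.} Let $D$ stand for either $d$ or $\Delta^{1/2}$. For $\theta\in H^1$,
\begin{equation}
\label{eq:D}
\|D\theta\|_2\leq C\|d\theta\|_2,\qquad \|D\theta\|_1\leq C\,\mu_0\{\theta\neq0\}^{1/2}\,\|d\theta\|_2 .
\end{equation}
For $D=d$, this holds because $d\theta=0$ almost everywhere on $\{\theta=0\}$. For $D=\Delta^{1/2}$, it follows from Lemma~\ref{lem:hardy} and \eqref{eq:comparable}. The first bound settles the case $s=2$. It also shows that $D\Lambda^{-1}$ is bounded on $L^2$ uniformly in $\eps$, where $\Lambda=A^{1/2}+\eps$.

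Let $f$ be the indicator function of a set of finite measure $V$. For $j\geq1$, let $(m_j,\theta_j)$ be given by Lemma~\ref{lem:obstacle} with $\lambda=2^{-j}$, and set $(m_0,\theta_0)=(f,0)$. For every $j\geq0$ we have $\|m_j\|_2^2\leq2^{-j}V$ and $\mu_0\{\theta_j\neq0\}\leq2^jV$. Hence $f=\sum_{j\geq0}(m_j-m_{j+1})$ in $L^2$, and
\[
D\Lambda^{-1}f=\sum_{j\geq0}D\zeta_j,\qquad \zeta_j=\Lambda^{-1}(m_j-m_{j+1})=\theta_{j+1}-\theta_j .
\]
The first expression of $\zeta_j$ gives $\|d\zeta_j\|_2^2\leq4\cdot2^{-j}V$. The second gives $\mu_0\{\zeta_j\neq0\}\leq3\cdot2^jV$. By \eqref{eq:D} and H\"older's inequality,
\[
\|D\zeta_j\|_s^s\leq\|D\zeta_j\|_1^{2-s}\,\|D\zeta_j\|_2^{2(s-1)}\leq C\,2^{-j(s-1)}\,V .
\]
Summing over $j$, we obtain $\|D\Lambda^{-1}f\|_s\leq CV^{1/s}$. Thus $D\Lambda^{-1}$ is of restricted type $(s,s)$ for every $1<s\leq2$, uniformly in $\eps$. By the Stein--Weiss form of the Marcinkiewicz theorem \cite[Chapter V]{SW}, it is of strong type $(s,s)$ for every $1<s<2$. The bound extends from simple functions to $L^s\cap L^2$ by continuity in $L^2$ and Fatou's lemma. We apply it to $\Lambda u$, with $u\in C_c^\infty$, and let $\eps\to0$. \fin

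\end{document}
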